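\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Growing modes by a fixed point argument]{A short construction of growing modes for the charged Klein-Gordon equation on De Sitter-Kerr-Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Besset and H\"afner that a light, weakly charged scalar field has an exponentially growing mode on a charged black hole with small positive cosmological constant. The logarithmic derivative of the mode solves a Riccati equation, which becomes a contraction after rescaling by the charge. The argument does not require the black hole to rotate slowly.
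\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof that the charged Klein-Gordon equation on a De Sitter-Kerr-Newman black hole has exponentially growing solutions of finite energy. The cosmological constant and the charge $q$ of the field are small, and the mass of the field is at most a small multiple of $|q|$. The growing mode is a deformation of the constant solution of the wave equation. Its frequency moves along the real axis at first order in $q$ and leaves it at second order.

For non-rotating black holes the instability was found numerically by Zhu, Zhang, Pellicer, Wang and Abdalla \cite{Zh} and studied further by Konoplya and Zhidenko \cite{KZ}. Dias, Reall and Santos \cite[Section 4]{DRS} expanded the frequency formally to second order for a massless field. The theorem itself is due to Besset and H\"afner \cite{BH}, who also treated angular momenta $a=\cO(|q|)$. Theirs is the only proof we know of. It starts from the Fredholm theory of Vasy \cite{Va} and Hintz \cite{Hi1}, determines the kernel and cokernel of the unperturbed operator, expands a Schur complement and its zeros to second order, and concludes with Rouch\'e's theorem. For a different instability, that of massive fields on the Kerr metric, see Shlapentokh-Rothman \cite{SR}.

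We construct the mode directly. Its logarithmic derivative solves a Riccati equation with one boundary condition at each horizon. The two conditions determine the constant of integration and the frequency, and what is left is an equation
\[
f=isN(f),
\]
where $s$ is the product of the two charges and $N$ is an explicit quadratic map on a Banach space. The contraction principle gives the mode, and the first iterate $isN(0)$ gives its growth rate. Apart from this we use only calculus and the maximum principle. In particular no Fredholm theory is needed, and no linear problem has to be solved to reach the second order.

The use of the Riccati equation to compute formal expansions of eigenvalues is classical and is known as logarithmic perturbation theory; Leung, Liu, Suen, Tam and Young \cite{LPT} developed it for quasinormal modes. The expansion \eqref{expansion} of the frequency was obtained in \cite{BH}. Our study of its sign also follows an idea of \cite{BH}, which is to factorize the integrand and exploit a monotone weight. What is added here is the fixed point formulation, which proves existence and the expansion together. It also gives the explicit range $\Lambda M^2\le 1/100$, and it removes the smallness assumption on $a$.

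Section \ref{Sec2} introduces the non-rotating background and the stationary operator. The main theorem is stated in Section \ref{Sec3} and proved in Section \ref{Sec4}. Rotation is added in Section \ref{Sec5}.

\section{The De Sitter-Reissner-Nordstr\"om background}\label{Sec2}

We use the setting of \cite{BH}. Given $M>0$, $Q\neq0$ and $\Lambda>0$, put
\[
\mu(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3},\qquad \mu_0(r)=r^2\mu(r).
\]
As in \cite{BH}, it is a standing assumption that these parameters describe a black hole, in the sense that the quartic $\mu_0$ has four real roots
\begin{equation}\label{roots}
r_n<0<r_c<r_-<r_+ .
\end{equation}
Thus
\begin{equation}\label{factor}
\mu_0=(r-r_-)(r_+-r)h(r),\qquad h(r):=\frac{\Lambda}{3}(r-r_n)(r-r_c).
\end{equation}
The metric and the electromagnetic potential on $\R_t\times(r_-,r_+)_r\times\Sp_\omega$ are
\[
g=\mu\,\dd t^2-\mu^{-1}\dd r^2-r^2\dd\omega^2,\qquad A=\frac Qr\,\dd t .
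\]
A field of charge $q\in\R$ and mass $m\ge0$ obeys $Pv=0$, where, with $s:=qQ$,
\[
P=(\nabla_\alpha-iqA_\alpha)(\nabla^\alpha-iqA^\alpha)+m^2
=\frac1\mu\Big(\p_t-\frac{is}{r}\Big)^2-\frac1{r^2}\p_r\mu_0\p_r-\frac1{r^2}\Delta_{\Sp}+m^2 .
\]

To cross the horizons we change the time coordinate and the gauge. Fix $0<\eta_0<r_--r_c$, let $J=[r_--\eta_0,r_++\eta_0]$, and choose a real function $\nu\in C^\infty(J)$ with
\begin{equation}\label{nu}
\nu(r_\pm)=\mp1 .
\end{equation}
Let $T'=-\nu/\mu$, $R'=s\nu/(r\mu)$ and $t_*=t-T(r)$. The stationary operator is
\[
\hat P(\sigma,s,m):=r\,e^{iR}e^{i\sigma t_*}\,P\,e^{-i\sigma t_*}e^{-iR}\,r^{-1},
\]
acting on functions of $(r,\omega)$. Put $K=\sigma r^2+sr$. We have $e^{-i\sigma t_*}e^{-iR}=e^{-i\sigma t}e^{-i\Theta(r)}$ with $\Theta'=\nu K/\mu_0$, and therefore
\begin{equation}\label{Phat}
-r\hat P(\sigma,s,m)\,r=\Big(\p_r-\frac{i\nu K}{\mu_0}\Big)\mu_0\Big(\p_r-\frac{i\nu K}{\mu_0}\Big)+\frac{K^2}{\mu_0}+\Delta_{\Sp}-m^2r^2 .
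\end{equation}
The singular terms add up to $(1-\nu^2)K^2/\mu_0$, which is smooth by \eqref{nu}. Hence \eqref{Phat} defines an operator with smooth coefficients on $J\times\Sp$. The operator of \cite{BH} corresponds to a choice of $\nu$ for which $(1-\nu^2)/\mu$ is constant. We need no property of $\nu$ other than \eqref{nu}.

\section{Statement of the result}\label{Sec3}

\subsection{The main theorem}
Kernels are taken in $C^\infty(J\times\Sp)$. This space is contained in all the Sobolev spaces on which $\hat P$ acts in \cite{BH}.

\begin{theorem}\label{Main}
Let $M>0$, $Q\ne0$ and $\Lambda>0$ satisfy \eqref{roots}. Suppose that $\Lambda\le\Lambda_0:=1/(100M^2)$, or more generally that
\begin{equation}\label{ratio}
r_+\ge(2+\sqrt5)\,r_- .
\end{equation}
Then there are constants $c_0,c_1,q_0>0$ with the following property. Whenever $0<|q|\le q_0$ and $m^2\le c_0q^2$, one can find $\sigma\in\C$ such that
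\[
\im\sigma\ge c_1q^2\qquad\text{and}\qquad \Ker\hat P(\sigma,s,m)\cap\Ker\Delta_{\Sp}\ne\{0\}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This contains \cite[Theorem 3.2]{BH}. The explicit sufficient condition given there amounts to $r_+/r_->(13+\sqrt{168})^{1/2}\approx5.10$, whereas $2+\sqrt5\approx4.24$.
\item If $|Q|\le M$ and $\Lambda\le\Lambda_0$, then \eqref{roots} is automatic, because $\mu_0$ is positive at $0$ and $3M$ and negative at $M$. If $|Q|>M$, then \eqref{roots} fails for small $\Lambda$ and there is no black hole. It must therefore be read as a hypothesis, here as in \cite{BH}.
\end{enumerate}
\end{remark}

\subsection{Energy of the mode}\label{Energy}
Let $u(r)\not\equiv0$ be given by Theorem \ref{Main}. In the regular gauge the field is $e^{-i\sigma t_*}u/r$. It is smooth across both horizons, so its Sobolev norms on the level sets of $t_*$ are finite and grow like $e^{t_*\im\sigma}$.

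In the original gauge the field is $v=e^{-i\sigma t}w$ with $w=e^{-i\Theta}u/r$. Since $\im\Theta'=(\im\sigma)\nu/\mu$, the function $|e^{-i\Theta}|$ is comparable to $|r-r_\pm|^{\im\sigma/|\mu'(r_\pm)|}$ near $r_\pm$. Thus $|w|+|\mu w'|=\cO(\mu^\alpha)$ on $(r_-,r_+)$ for some $\alpha>0$. The positive energy
\[
\cE(t)=\int_{r_-}^{r_+}\Big(\frac1\mu\Big|\Big(\p_t-\frac{is}r\Big)v\Big|^2+\mu|\p_rv|^2+m^2|v|^2\Big)r^2\,\dd r
\]
is therefore finite, and $\cE(t)=e^{2t\im\sigma}\cE(0)$.

\section{Perturbation of the constant solution}\label{Sec4}

Let $s\ne0$ and write
\[
\sigma=s\zeta,\qquad m^2=s^2m_0^2,\qquad k(r)=\zeta r^2+r,
\]
so that $K=sk$. We assume $0\le m_0\le1$.

\subsection{The Riccati equation}

\begin{lemma}\label{Riccati}
Suppose that $\zeta\in\C$ and $y\in C^\infty(J)$ satisfy
\begin{equation}\label{Ric}
y(r_\pm)=\pm k(r_\pm),\qquad y'=is\Big(\frac{k^2-y^2}{\mu_0}-m_0^2r^2\Big).
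\end{equation}
Then $\Ker\hat P(s\zeta,s,m)$ contains the radial function
\[
u=r\exp\Big(is\int_{r_-}^r\frac{y+\nu k}{\mu_0}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{nu} and the boundary conditions, $y+\nu k$ vanishes at $r_\pm$. These are the only zeros of $\mu_0$ in $J$ and they are simple, so $u$ is smooth. The function $\varphi=u/r$ satisfies $\mu_0(\p_r-i\nu K/\mu_0)\varphi=isy\varphi$. Hence \eqref{Phat} gives
\[
-r\hat Pu=\Big(isy'+s^2\,\frac{k^2-y^2}{\mu_0}-s^2m_0^2r^2\Big)\varphi=0 .\qedhere
\]
\end{proof}

\subsection{The fixed point}\label{Fixed}
Choose a closed disc $D\subset\{r\in\C:\re r>r_c\}$ whose interior contains $J$. Let $\cA(D)$ be the Banach algebra of continuous functions on $D$ which are holomorphic in the interior, with the supremum norm. If $F\in\cA(D)$ vanishes at $r_\pm$, then $F/\mu_0\in\cA(D)$, and by the maximum principle
\begin{equation}\label{division}
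\|F/\mu_0\|\le\|F\|\big/\min_{\p D}|\mu_0| .
\end{equation}

We take $f=y'$ as the unknown. Put
\[
\Sigma=r_+^2+r_-^2,\qquad\tau=\frac{r_++r_-}{\Sigma},
\]
so that $k(r_+)+k(r_-)=\Sigma(\zeta+\tau)$. For $f\in\cA(D)$ define
\begin{equation}\label{affine}
\zeta_f=-\tau+\frac1\Sigma\int_{r_-}^{r_+}f,\qquad k_f=\zeta_fr^2+r,\qquad y_f=-k_f(r_-)+\int_{r_-}^rf .
\end{equation}
Then $y_f(r_\pm)=\pm k_f(r_\pm)$ for every $f$. In particular
\[
N(f):=\frac{k_f^2-y_f^2}{\mu_0}-m_0^2r^2
\]
belongs to $\cA(D)$, and $(\zeta_f,y_f)$ solves \eqref{Ric} as soon as $f=isN(f)$.

\begin{lemma}\label{Contraction}
For $|s|$ small enough, independently of $m_0\in[0,1]$, the equation $f=isN(f)$ has a solution in $\cA(D)$. The frequency $\sigma=s\zeta_f$ satisfies
\begin{equation}\label{expansion}
\sigma=-\tau s+\frac{is^2}{\Sigma}\Big(I-m_0^2\,\frac{r_+^3-r_-^3}{3}\Big)+\cO(|s|^3),\qquad I:=\int_{r_-}^{r_+}\frac{k_0^2-y_0^2}{\mu_0}\,\dd r,
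\end{equation}
uniformly in $m_0$. Here $k_0,y_0$ are given by \eqref{affine} with $f=0$.
\end{lemma}

\begin{proof}
The maps $f\mapsto k_f$ and $f\mapsto y_f$ are affine and continuous on $\cA(D)$. By \eqref{division} there is thus a constant $C$, independent of $m_0$, such that
\[
\|N(f)\|\le C,\qquad\|N(f)-N(\tilde f)\|\le C\|f-\tilde f\|\qquad\text{for }\|f\|,\|\tilde f\|\le1 .
\]
If $C|s|\le1/2$, then $isN$ is a contraction of the closed unit ball. Its fixed point satisfies $\|f\|\le C|s|$, and hence $\|f-isN(0)\|\le C^2s^2$. Inserting this into the formula for $\zeta_f$ gives \eqref{expansion}.
\end{proof}

\subsection{Sign of the growth rate}

\begin{lemma}\label{Sign}
If \eqref{ratio} holds, then $I>0$.
\end{lemma}

\begin{proof}
We have $k_0=r-\tau r^2$, and $y_0$ is the constant $-k_0(r_-)=k_0(r_+)$. Hence $k_0^2-y_0^2=(k_0-k_0(r_-))(k_0-k_0(r_+))$, and \eqref{factor} gives
\begin{equation}\label{W}
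\frac{k_0^2-y_0^2}{\mu_0}=\big(1-\tau(r+r_-)\big)W(r),\qquad W(r):=\frac{\tau r+(\tau r_+-1)}{h(r)} .
\end{equation}
Since $\tau r_+\ge1$ and $r_c>0$, the function $(\tau r+\tau r_+-1)/(r-r_c)$ is positive and strictly decreasing on $[r_-,r_+]$. So is $1/(r-r_n)$, and therefore so is $W$. With $\bar r=(r_++r_-)/2$, write
\[
1-\tau(r+r_-)=b+\tau(\bar r-r),\qquad b:=1-\tau(\bar r+r_-)=\frac{r_+^2-4r_+r_--r_-^2}{2\Sigma}.
\]
Condition \eqref{ratio} says that $b\ge0$. As $\bar r-r$ has integral zero,
\begin{equation}\label{Cheb}
I=b\int_{r_-}^{r_+}W\,\dd r+\tau\int_{r_-}^{r_+}(\bar r-r)\big(W(r)-W(\bar r)\big)\dd r>b\int_{r_-}^{r_+}W\,\dd r\ge0 .
\end{equation}
This completes the proof.
\end{proof}

\begin{lemma}\label{SmallLambda}
If $\Lambda\le\Lambda_0$, then $r_+>5r_-$. In particular \eqref{ratio} holds.
\end{lemma}

\begin{proof}
By Rolle's theorem, $(\mu/r^2)'=-2r^{-5}(r^2-3Mr+2Q^2)$ has a zero in $(r_-,r_+)$. Such a zero is less than $3M$, so $r_-<3M$. On the other hand $\mu(15M)\ge1-\frac2{15}-\frac34>0$, so $r_+>15M$.
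\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Conclusion}
By Lemmas \ref{Sign} and \ref{SmallLambda} we have $I>0$. Put
\[
c_0=Q^2\min\Big(1,\frac{3I}{2(r_+^3-r_-^3)}\Big),\qquad c_1=\frac{Q^2I}{4\Sigma}.
\]
If $m^2\le c_0q^2$, then $m_0\le1$ and the bracket in \eqref{expansion} is at least $I/2$. For $|q|>0$ small, Lemma \ref{Contraction} therefore gives a solution of \eqref{Ric} with $\im\sigma\ge c_1q^2$. Lemma \ref{Riccati} turns it into a nowhere vanishing radial element of $\Ker\hat P(\sigma,s,m)$. \qed

\section{Growing modes on rotating black holes}\label{Sec5}

For $a\in\R$ and $x=\cos\theta$ put
\begin{gather*}
\lambda=\frac{\Lambda a^2}{3},\qquad\Xi=1+\lambda,\qquad\kappa=1+\lambda x^2,\qquad\delta=(1-x^2)\kappa,\qquad\rho^2=r^2+a^2x^2,\\
\mu_a=(r^2+a^2)\Big(1-\frac{\Lambda r^2}3\Big)-2Mr+\Xi^2Q^2 .
\end{gather*}
From now on \eqref{roots} and \eqref{ratio} refer to the roots of $\mu_a$, which factorizes as in \eqref{factor}. The De Sitter-Kerr-Newman metric and its potential are
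\begin{gather*}
g_a=\frac{\mu_a}{\Xi^2\rho^2}\big(\dd t-a(1-x^2)\dd\phi\big)^2-\frac{\delta}{\Xi^2\rho^2}\big(a\,\dd t-(r^2+a^2)\dd\phi\big)^2-\rho^2\Big(\frac{\dd r^2}{\mu_a}+\frac{\dd x^2}{\delta}\Big),\\
A_a=\frac{Qr}{\rho^2}\big(\dd t-a(1-x^2)\dd\phi\big).
\end{gather*}
The charged Klein-Gordon operator $P$ is given by
\[
\rho^2P=\frac{\Xi^2}{\mu_a}\big((r^2+a^2)\p_t+a\p_\phi-isr\big)^2-\frac{\Xi^2}{\delta}\big(a(1-x^2)\p_t+\p_\phi\big)^2-\p_r\mu_a\p_r-\p_x\delta\p_x+m^2\rho^2 .
\]
Take $J$ and $\nu$ as in Section \ref{Sec2}, with $\eta_0\le(r_--r_c)/2$. Regular coordinates $t_*=t-T(r)$, $\phi_*=\phi-\Phi(r)$ and a regular gauge are defined by
\[
(T',\Phi',R')=\frac{\Xi\nu}{\mu_a}\big(-(r^2+a^2),\,-a,\,sr\big).
\]
As in \cite{BH}, let $\hat P(\sigma,s,m,a)=\rho\,e^{iR}e^{i\sigma t_*}Pe^{-i\sigma t_*}e^{-iR}\rho^{-1}$. With $K=\Xi(\sigma(r^2+a^2)+sr)$, we have on axisymmetric functions
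\begin{equation}\label{Phata}
-\rho\hat P\rho=\Big(\p_r-\frac{i\nu K}{\mu_a}\Big)\mu_a\Big(\p_r-\frac{i\nu K}{\mu_a}\Big)+\frac{K^2}{\mu_a}+\p_x\delta\p_x-\Xi^2a^2\sigma^2\,\frac{1-x^2}{\kappa}-m^2\rho^2 .
\end{equation}

\begin{theorem}\label{MainKN}
Let $M>0$, $Q\neq0$, $\Lambda>0$ and $a\in\R$ satisfy \eqref{roots} and \eqref{ratio}. Then there are $c_0,c_1,q_0>0$ such that, whenever $0<|q|\le q_0$ and $m^2\le c_0q^2$, one can find $\sigma\in\C$ with
\[
\im\sigma\ge c_1q^2\qquad\text{and}\qquad\Ker\hat P(\sigma,s,m,a)\cap\Ker\p_{\phi_*}\ne\{0\}.
\]
The constants can be chosen uniformly for $a$ in any compact set on which \eqref{roots} and \eqref{ratio} hold.
\end{theorem}

\begin{proof}
\emph{Step 1: bounds on the parameters.} We compare coefficients in the factorization of $\mu_a$; for $Q=0$ the same computation appears in \cite[Section 2]{Hi2}. The cubic terms give $|r_n|=r_c+r_-+r_+$. The quadratic terms give
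\[
1\ge1-\lambda=\frac\Lambda3\big(r_c^2+r_-^2+r_+^2+r_cr_-+r_cr_++r_-r_+\big)\ge\frac\Lambda3r_+|r_n|,
\]
and the constant terms give $a^2\le\frac\Lambda3|r_n|r_cr_-r_+$. Since $r_+>4r_-$, it follows that
\begin{equation}\label{Vieta}
a^2<r_-^2,\qquad\lambda<\frac1{16},\qquad h(r)\le\frac\Lambda3\cdot2|r_n|r\le\frac{2r}{r_+}\quad\text{on }[r_-,r_+].
\end{equation}

\emph{Step 2: the fixed point.} Put $\varepsilon=\Xi s$, $\sigma=s\zeta$ and $m^2=\varepsilon^2m_0^2$, with $0\le m_0\le1$. Define $D$, $\tau$, $\zeta_f$, $y_f$ and $N(f)$ as in Subsection \ref{Fixed}, with $\mu_a$ in place of $\mu_0$ and with
\[
\Sigma=r_+^2+r_-^2+2a^2,\qquad k_f=\zeta_f(r^2+a^2)+r .
\]
Again $y_f(r_\pm)=\pm k_f(r_\pm)$. By \eqref{Vieta}, the only zeros of $\delta$ in the disc $D'=\{x\in\C:|x|\le2\}$ are the simple zeros $\pm1$. Write $\langle\psi\rangle=\frac12\int_{-1}^1\psi$ and $\cA_0=\{\psi\in\cA(D'):\langle\psi\rangle=0\}$. For $\psi\in\cA_0$ the primitive $z_\psi=\int_{-1}^x\psi$ vanishes at $\pm1$. Therefore
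\[
L(f,\psi):=\frac{z_\psi^2}{\delta}+a^2\zeta_f^2\,\frac{1-x^2}{\kappa}+m_0^2a^2x^2
\]
belongs to $\cA(D')$. For the same reason
\[
u=\rho\exp\Big(i\varepsilon\int_{r_-}^r\frac{y_f+\nu k_f}{\mu_a}+i\varepsilon\int_0^x\frac{z_\psi}{\delta}\Big)
\]
is a smooth function of $(r,x)\in J\times[-1,1]$, and so defines a smooth axisymmetric function on $J\times\Sp$. For $\sigma=s\zeta_f$ we have $K=\varepsilon k_f$, and \eqref{Phata} gives, as in Lemma \ref{Riccati},
\[
-\rho\hat Pu=\Big(i\varepsilon(f+\psi)+\varepsilon^2\big(N(f)-L(f,\psi)\big)\Big)\frac u\rho .
\]
This vanishes if
\begin{equation}\label{system}
f=i\varepsilon\big(N(f)-\langle L(f,\psi)\rangle\big),\qquad\psi=i\varepsilon\big(\langle L(f,\psi)\rangle-L(f,\psi)\big).
\end{equation}
The right-hand sides define a map from $\cA(D)\times\cA_0$ to itself. By \eqref{division} and its analogue for $\delta$ on $D'$, both $N$ and $L$ are bounded and Lipschitz on the unit ball. For small $|s|$ the map is thus a contraction of this ball, and its fixed point differs from the image of $(0,0)$ by $\cO(s^2)$. Consequently
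\begin{equation}\label{expansiona}
\sigma=-\tau s+\frac{i\Xi s^2}{\Sigma}\Big(I_a-m_0^2\int_{r_-}^{r_+}\Big(r^2+\frac{a^2}3\Big)\dd r\Big)+\cO(|s|^3),
\end{equation}
where
\[
I_a=\int_{r_-}^{r_+}\frac{k_0^2-y_0^2}{\mu_a}\,\dd r-(r_+-r_-)\,a^2\tau^2\Big\langle\frac{1-x^2}{\kappa}\Big\rangle .
\]

\emph{Step 3: the sign.} Now $k_0=r-\tau(r^2+a^2)$, and \eqref{W} holds with $\mu_a$ in place of $\mu_0$. By \eqref{ratio} and \eqref{Vieta},
\[
\tau r_+-1=\frac{r_+r_--r_-^2-2a^2}{\Sigma}>0,\qquad b=1-\tau(\bar r+r_-)=\frac{r_+^2-4r_+r_--r_-^2+4a^2}{2\Sigma}\ge\frac{2a^2}{\Sigma}.
\]
So $W$ is again strictly decreasing, and $W\ge\tau r/h\ge\tau r_+/2\ge1/2$. By the computation \eqref{Cheb}, the integral in $I_a$ is strictly larger than $(r_+-r_-)a^2/\Sigma$. The term subtracted from it is at most $(r_+-r_-)a^2/\Sigma$, because
\[
\Big\langle\frac{1-x^2}{\kappa}\Big\rangle\le\frac23,\qquad\tau^2\Sigma\le\frac{(r_++r_-)^2}{r_+^2+r_-^2}\le1+\frac{2r_-}{r_+}\le\frac32 .
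\]
Hence $I_a>0$, and \eqref{expansiona} yields $c_0,c_1,q_0$ as in Subsection \ref{Conclusion}.

Finally, the simple roots of $\mu_a$ depend continuously on $a$, and so does $I_a$ by \eqref{W}. The disc $D$ can be kept fixed under a small change of $a$, so the bounds in Step 2 are locally uniform in $a$. The last assertion follows by compactness.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Suppose that $\Lambda\le\Lambda_0$ and that \eqref{roots} holds for $a=0$. By Lemma \ref{SmallLambda} and continuity, the hypotheses of Theorem \ref{MainKN} hold on an interval $|a|\le a_0$, where $a_0>0$ does not depend on $q$. For small $q$ this interval contains the range $a^2\le c_0q^2$. We thus recover \cite[Theorem 5.1]{BH}.
\item The hypotheses also hold whenever $Q\neq0$, $\Lambda\le\Lambda_0$ and $a^2+\Xi^2Q^2\le M^2$. Indeed, $\mu_a$ is then positive at $0$, $3M$ and $15M$ and negative at $M$, which gives \eqref{roots} with $r_-<3M$ and $r_+>15M$. In particular every charged black hole with $a^2+Q^2<M^2$ has a growing mode for small $\Lambda$, $q$ and $m/|q|$.
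\item The mode has finite energy for the same reason as in Subsection \ref{Energy}. In the original gauge it is $v=e^{-i\sigma t}w(r,x)$ with $|w|+|\mu_a\p_rw|+|\p_xw|=\cO(\mu_a^\alpha)$ for some $\alpha>0$. Therefore
\[
\int_{-1}^1\int_{r_-}^{r_+}\Big(\frac{|\p_tv|^2+|v|^2}{\mu_a}+\mu_a|\p_rv|^2+\delta|\p_xv|^2\Big)\dd r\,\dd x
\]
is finite, and it is a positive multiple of $e^{2t\im\sigma}$.
\end{enumerate}
\end{remark}

\end{document}
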